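\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of Beker's theorem on consecutive sums in strictly increasing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Erdős and Graham, Beker proved that, for some $c>0$ and every $n$, there is a strictly increasing sequence in $\{1,\ldots,n\}$ with at least $cn^2$ distinct consecutive sums. We give a short, self-contained proof, which averages over a single real parameter and uses no number theory. It gives $c=1/1600$ for all $n$, and $c=1/128-o(1)$ as $n\to\infty$.
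\end{abstract}

\section{Introduction}

A \emph{consecutive sum} of an integer sequence $a=(a_1,\ldots,a_k)$ is the sum of a non-empty block of adjacent terms, and the number of terms in the block is its \emph{length}. We write
$$S(a)=\{a_u+a_{u+1}+\cdots+a_v \mid 1\le u\le v\le k\}$$
for the set of values of these sums. If the terms are distinct positive integers not exceeding $n$, then $|S(a)|\le n(n+1)/2$. Erdős and Graham \cite{erdos-graham} asked whether an increasing sequence can come within a constant factor of this bound (see also \cite[Problem \#356]{bloom}).

\begin{problem}\label{problem}
Does there exist $c>0$ such that, whenever $n$ is large enough, some sequence of integers $1\le a_1<\cdots<a_k\le n$ satisfies $|S(a)|\ge cn^2$?
\end{problem}

The sequence $1,2,\ldots,n$ is not an example. Its consecutive sums are governed by the multiplication table problem, and there are only $o(n^2)$ of them (see Ford \cite{ford}). Without the requirement that the sequence be increasing, quadratically many sums were obtained by Hegyvári \cite{hegyvari} and, for permutations, by Konieczny \cite{konieczny}. Problem \ref{problem} itself was settled by Beker \cite{beker}. The purpose of this note is to give a simpler proof of his theorem, which we state with an explicit constant.

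\begin{theorem}\label{main}
For every positive integer $n$, there is a sequence of integers $1\le a_1<\cdots<a_k\le n$ with $|S(a)|\ge n^2/1600$.
\end{theorem}

Beker takes $a_i=3i\pm1$ with independent random signs and bounds the expected additive energy of the set of partial sums. This involves a reduction to disjoint blocks, an estimate for the binomial distribution in residue classes, a count of solutions of linear Diophantine equations, and an estimate for a sum of greatest common divisors. All of these steps can be avoided by using the following random sequence instead.

\begin{theorem}\label{random}
Let $m$ be a positive integer and let $\theta$ be a uniformly random real number in $[0,8m)$. Define $a=(a_1,\ldots,a_{6m})$ by
$$a_i=2i-1+\lfloor\theta i\rfloor-\lfloor\theta(i-1)\rfloor .$$
Then $a$ is always a strictly increasing sequence in $[20m]$, and $\mathbb{E}|S(a)|\ge m(m+1)/2$.
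\end{theorem}

The idea is that, up to rounding, the sums of length $d$ form a progression with common difference $2d$, which moves at speed $d$ as $\theta$ grows. Two such progressions move at different speeds, so they slide past each other, and on average they have only a bounded number of common points.

The partial sums of our sequence are $i^2+\lfloor\theta i\rfloor$, and this choice has several antecedents. The closest is Beker's second, explicit construction \cite[Theorem 1.4]{beker}, which is the case $\theta=1/b$ with $b$ an integer between $\log n$ and $n/(\log n)^2$. His analysis of it again goes through additive energy and greatest common divisors. Rounding a function with a random real coefficient is a device of Ruzsa \cite{ruzsa}, who used it to obtain Sidon sequences of the form $\lfloor i^\alpha+\xi i^\beta\rfloor$ with $\alpha>4$. Separating consecutive sums by adding a constant to every term goes back at least to Hegyvári \cite{hegyvari}. Finally, Hegyvári, Pach and Tang \cite{hpt} recently showed that a class of quadratic generalised polynomials, which includes $i^2+\lfloor\theta i\rfloor$, contains no infinite Sidon sequence. What we add is the observation that averaging over real $\theta$ removes the arithmetic from Problem \ref{problem}. None of the results just mentioned is used in our proofs.

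Theorems \ref{main} and \ref{random} are proved in Section 2. In Section 3 we comment on the scope of the argument and show that a change of parameters improves on the constant $2\cdot10^{-3}$ reported in \cite[Section 3]{beker}.

\begin{proposition}\label{constant}
As $n\to\infty$, there are strictly increasing sequences $a$ in $[n]$ with $|S(a)|\ge\bigl(\frac1{128}-o(1)\bigr)n^2$.
\end{proposition}

\noindent\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$, and $\lfloor x\rfloor$ is the integer part of $x$. All other intervals are intervals of real numbers, and \emph{measure} means Lebesgue measure.

\section{Proof of Theorems \ref{main} and \ref{random}}

Let $L>0$, let $\theta$ be uniformly distributed in $[0,L)$, and define $a_i$ for all $i\ge1$ by the formula in Theorem \ref{random}. Since $\lfloor\theta i\rfloor-\lfloor\theta(i-1)\rfloor$ equals $\lfloor\theta\rfloor$ or $\lfloor\theta\rfloor+1$, we have
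\begin{equation}\label{terms}
a_i-\lfloor\theta\rfloor\in\{2i-1,\,2i\}.
\end{equation}
Hence the $a_i$ are strictly increasing positive integers with $a_i<2i+L$. For positive integers $u$ and $d$, put $s(u,d)=a_{u+1}+\cdots+a_{u+d}$. This sum telescopes to $(u+d)^2-u^2+\lfloor\theta(u+d)\rfloor-\lfloor\theta u\rfloor$, so
\begin{equation}\label{sums}
\bigl|s(u,d)-(2ud+d^2+\theta d)\bigr|<1.
\end{equation}

\begin{lemma}\label{collision}
Let $u,d,e$ be positive integers with $d<e$. Then
$$\mathbb{P}\bigl(s(u,d)=s(v,e)\text{ for some }v\bigr)\le\frac2e+\frac4{(e-d)L}.$$
\end{lemma}

\begin{proof}
If $s(u,d)=s(v,e)$, then (\ref{sums}) gives $|X+2ve|<2$, where
$$X=(e-d)\theta+e^2-d^2-2ud.$$
So $X$ lies in the set $B$ of real numbers within distance $2$ of a multiple of $2e$. Now $X$ is uniformly distributed in an interval of length $\ell=(e-d)L$. This interval can be covered by at most $\frac{\ell}{2e}+1$ intervals of length $2e$, each of which meets $B$ in measure at most $4$. Therefore $\mathbb{P}(X\in B)\le\frac4\ell\bigl(\frac{\ell}{2e}+1\bigr)=\frac2e+\frac4\ell$.
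\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Here $L=8m$, so (\ref{terms}) shows that $a$ is a strictly increasing sequence in $[20m]$. For each of the $m$ integers $d$ with $4m<d\le5m$, let
$$S_d=\{s(u,d)\mid u\in[m]\}\subseteq S(a).$$
Since $a$ is strictly increasing, $s(u,d)$ is strictly increasing in $u$, and so $|S_d|=m$. If $d<e$ are two of these integers, then Lemma \ref{collision} gives
$$\mathbb{E}|S_d\cap S_e|=\sum_{u=1}^m\mathbb{P}\bigl(s(u,d)\in S_e\bigr)\le m\Bigl(\frac2{4m}+\frac4{8m}\Bigr)=1.$$
By the first two terms of inclusion--exclusion,
\begin{equation}\label{union}
|S(a)|\ge\Bigl|\bigcup_dS_d\Bigr|\ge\sum_d|S_d|-\sum_{d<e}|S_d\cap S_e|.
\end{equation}
Taking expectations, we get $\mathbb{E}|S(a)|\ge m^2-\binom m2=m(m+1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n<20$, the one-term sequence $(1)$ suffices. Otherwise, apply Theorem \ref{random} with $m=\lfloor n/20\rfloor\ge1$. Some value of $\theta$ gives a strictly increasing sequence in $[n]$ with
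\[
|S(a)|\ge\frac{m(m+1)}2\ge\frac{(m+1)^2}4>\frac{n^2}{1600}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

In Section 2 we took $L$ large enough to ignore the factor $e-d$ in Lemma \ref{collision}. Keeping this factor allows a much smaller $L$, and hence a better constant.

\begin{proof}[Proof of Proposition \ref{constant}]
Let $m$ be the largest integer with $8m+\sqrt m\le n$, so that $m=(\frac18-o(1))n$. Take $L=\sqrt m$ and $a=(a_1,\ldots,a_{4m})$. By (\ref{terms}), this is a strictly increasing sequence in $[n]$. Define $S_d\subseteq S(a)$ as before, but now for $2m<d\le3m$. For $d<e$ in this range, Lemma \ref{collision} gives
$$\mathbb{E}|S_d\cap S_e|\le1+\frac{4\sqrt m}{e-d}.$$
Since $\sum_{d<e}\frac1{e-d}\le m(1+\log m)$, inequality (\ref{union}) yields
\[
\mathbb{E}|S(a)|\ge m^2-\binom m2-4m^{3/2}(1+\log m)=\Bigl(\frac1{128}-o(1)\Bigr)n^2.\qedhere
\]
\end{proof}

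The odd numbers $2i-1$ play no special role in Theorem \ref{random}. They can be replaced by any positive integers $b_1,\ldots,b_{6m}$ with $b_{i+1}\ge b_i+2$, in which case the terms of $a$ are at most $b_{6m}+8m$. Indeed, the proof of Lemma \ref{collision} goes through with
$$X=(e-d)\theta-(b_{u+1}+\cdots+b_{u+d})$$
and with the multiples of $2e$ replaced by the numbers $-(b_{v+1}+\cdots+b_{v+e})$. These are at least $2e$ apart, so the set of points within distance $2$ of them still meets every interval of length $2e$ in measure at most $4$. Thus any such sequence $b$ can be given at least $m(m+1)/2$ distinct consecutive sums by translating it by a non-negative integer less than $8m$ and then adding $1$ to some of its terms.

The best constant in Problem \ref{problem} is not determined by our argument. Proposition \ref{constant} is still far from Beker's upper bound $|S(a)|\le\bigl(\frac{\mathrm{e}^2-1}{2(\mathrm{e}^2+1)}+o(1)\bigr)n^2$ \cite[Proposition 1.5]{beker}, where the constant is about $0.381$. We have discarded most lengths and treated the rounding errors crudely, so it is natural to ask how much the construction really gives.

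\begin{question}
Let $\theta$ be uniformly distributed in $[0,\sqrt k)$, and let $a=(a_1,\ldots,a_k)$ be defined by the formula in Theorem \ref{random}. Does $\mathbb{E}|S(a)|/k^2$ converge as $k\to\infty$, and to what limit?
\end{question}

\end{document}
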